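\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\U}{{\rm U}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\SSS}{\widetilde{\bf S}}
\newcommand{\eu}{{\bf r}}
\newcommand{\db}{\bar\partial}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

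\title[Stable manifolds with real Killing spinors]{Stability and coindex of Riemannian manifolds with real Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that linearly stable Einstein manifolds with real Killing spinors and non-constant curvature exist in dimension $6$ and in every odd dimension $\geq 5$, that is, in all dimensions where they are not excluded by holonomy. We give a cohomological formula for the coindex of an arbitrary closed $3$-Sasakian manifold. We also compute the coindex and nullity, for the Einstein-Hilbert action and for Perelman's $\nu$-entropy, of all homogeneous $3$-Sasakian manifolds and of the Sasaki Einstein circle bundles over all irreducible Hermitian symmetric spaces.
\end{abstract}

\maketitle

\section{\bf Introduction}

The purpose of this article is to show that a real Killing spinor does not force an Einstein metric to be unstable, and to decide exactly when it is unstable in two large classes of examples.

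A real Killing spinor is a non-zero solution of $\nabla_X\sigma=cX\cdot\sigma$ with $c\in\rr\setminus\{0\}$. It makes the metric Einstein with Einstein constant $\Lambda>0$. By B\"ar \cite{Ba93}, such spinors correspond to parallel spinors on the metric cone. A closed manifold carrying one has constant curvature unless its dimension is $6$, or is odd and at least $5$. The main examples are the strict nearly K\"ahler $6$-manifolds, the nearly ${\rm G}_2$ manifolds, and the Sasaki Einstein and $3$-Sasakian manifolds whose cones have holonomy in $\SU(n+1)$ and $\Sp(m+1)$ respectively.

On TT-tensors (trace-free and divergence-free symmetric $2$-tensors), the second variations of the normalized total scalar curvature $\SSS$ and of Perelman's $\nu$-entropy are both negative multiples of $\langle\LL h,h\rangle_{L^2}$, where
$$\LL=\nabla^*\nabla-2\mathring R .$$
For $\nu$ there are also conformal directions. By \cite{CH15}, if $M$ is not a round sphere, these are destabilizing exactly when they come from eigenvalues of the Laplacian in $(0,2\Lambda)$. Write $\lambda_1$ for the first positive eigenvalue of the Laplacian.

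\begin{defn}
Let $(M,g)$ be a closed Einstein manifold with $\Lambda>0$, not a round sphere. Its \emph{coindex} and \emph{nullity} are the numbers of negative and of zero eigenvalues of $\LL$ on TT-tensors. It is

\noindent (a) \emph{$\SSS$-linearly stable} if the coindex is $0$, and \emph{strictly} so if the nullity is also $0$;

\noindent (b) \emph{$\nu$-linearly stable} if it is $\SSS$-linearly stable and $\lambda_1\geq2\Lambda$, and \emph{strictly} so if in addition the nullity is $0$ and $\lambda_1>2\Lambda$.
\end{defn}

A strictly $\nu$-linearly stable metric is dynamically stable for the Ricci flow, by Kr\"oncke \cite{Kr20}; see also \cite[\S2]{SS25}.

Earlier work on manifolds with real Killing spinors has produced unstable metrics. C. Wang and M. Y.-K. Wang \cite{WW} proved the instability of the Aloff-Wallach spaces, of the $3$-Sasakian manifolds over the complex Grassmannians, and of several circle bundles over Hermitian symmetric spaces. They observed that spheres were the only known stable examples. Semmelmann, Wang and Wang \cite{SWW} then showed that the coindex of a Sasaki Einstein manifold is at least $b_2$, that the coindex of a nearly ${\rm G}_2$ manifold is at least $b_3$, and that the Berger space is unstable. Schwahn \cite{Sch22} computed the coindex of the homogeneous nearly K\"ahler $6$-manifolds, and Nagy and Semmelmann \cite{NS} described the destabilizing directions of the squashed metrics on $3$-Sasakian $7$-manifolds. We are not aware of an earlier stable example of non-constant curvature.

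\begin{thm}\label{alldim}
Let $d=6$, or let $d\geq5$ be odd. There is a closed $\nu$-linearly stable $d$-manifold of non-constant curvature with a real Killing spinor. For odd $d$ it can be chosen strictly $\nu$-linearly stable. Simply connected $\SSS$-linearly stable examples exist for $d=11,13,15$ and for all odd $d\geq19$.
\end{thm}

For $3$-Sasakian manifolds the stability problem has a complete answer, with no assumption of symmetry or regularity. The Reeb fields generate an action of $\Sp(1)$, whose generic orbit is $\Sp(1)$ or $\SO(3)$. We write ${\bf H}_{-1}$ for the space of harmonic $(0,1)$-forms of Reeb weight $-1$ with values in the transverse holomorphic tangent bundle (see \S\ref{antiherm}). By Hodge theory this is the Dolbeault group $H^1(Z,\Theta_Z\otimes L^{-1/2})$ of the twistor orbifold $Z$, where $L$ is the contact line bundle.

\begin{thm}\label{3S}
Let $(M^{4m+3},g)$, $m\geq1$, be a closed $3$-Sasakian manifold other than the round sphere. The only possible negative eigenvalues of $\LL$ on TT-tensors are $-8m$ and $-(4m+1)$. Their multiplicities are $3b_2(M)$ and $6\dim_\cc{\bf H}_{-1}$, so that
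$${\rm coindex}(g)=3\,b_2(M)+6\dim_\cc{\bf H}_{-1}.$$
Moreover $\lambda_1>2\Lambda$. If the generic orbit is $\SO(3)$, then ${\bf H}_{-1}=0$, and $g$ is $\SSS$- and $\nu$-linearly stable if and only if $b_2(M)=0$.
\end{thm}

In the homogeneous case we also find the nullity.

\begin{thm}\label{Wolf}
Among the simply connected homogeneous $3$-Sasakian manifolds other than spheres,

\noindent $($a$)$ $\SU(m+2)/{\rm S}(\U(m)\times\U(1))$, $m\geq1$, has coindex $3$ and nullity $0$;

\noindent $($b$)$ ${\rm G}_2/\SU(2)$ and $\SO(7)/(\SO(3)\times\Sp(1))$ are $\nu$-linearly stable with nullity $21$;

\noindent $($c$)$ all the others, namely $\SO(N)/(\SO(N-4)\times\Sp(1))$ with $N\geq8$, ${\rm F}_4/\Sp(3)$, ${\rm E}_6/\SU(6)$, ${\rm E}_7/\Spin(12)$ and ${\rm E}_8/{\rm E}_7$, are strictly $\nu$-linearly stable.
\end{thm}

Next let $M^{2n+1}$ be the simply connected Sasaki Einstein circle bundle over an irreducible compact Hermitian symmetric space $B\neq\cc{\rm P}^n$ with Fano index $I$. The following theorem replaces the list of instabilities in \cite[Theorem 1.4]{WW} by a classification.

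\begin{thm}\label{HSS}
Each such $M$ has nullity $0$, and $2\Lambda$ is not an eigenvalue of its Laplacian. The coindex, and the number $e$ of eigenvalues of the Laplacian in $(0,2\Lambda)$, are as follows.
{\small
$$\begin{array}{l|c|c|c|c}
M&n&I&{\rm coindex}&e\\ \hline
\SO(5)/\SO(3)&3&3&2&10\\
\SO(n+2)/\SO(n),\ n\geq4&n&n&2n+6&2n+4\\
\SU(5)/(\SU(2)\times\SU(3))&6&5&10&20\\
\SU(6)/(\SU(2)\times\SU(4))&8&6&30&30\\
\SU(b+2)/(\SU(2)\times\SU(b)),\ b\geq5&2b&b+2&0&(b+1)(b+2)\\
\SU(6)/(\SU(3)\times\SU(3))&9&6&0&40\\
\SU(a+b)/(\SU(a)\times\SU(b)),\ 3\leq a\leq b,\ b\geq4&ab&a+b&0&0\\
\Sp(3)/\SU(3)&6&4&0&0\\
\Sp(k)/\SU(k),\ k\geq4&k(k+1)/2&k+1&(k-1)(2k+1)&0\\
\Spin(10)/\SU(5)&10&8&20&32\\
\Spin(2k)/\SU(k),\ k=6,7&k(k-1)/2&2k-2&0&2^k\\
\Spin(2k)/\SU(k),\ k\geq8&k(k-1)/2&2k-2&0&0\\
{\rm E}_6/\Spin(10)&16&12&54&54\\
{\rm E}_7/{\rm E}_6&27&18&0&112
\end{array}$$}
Thus $M$ is strictly $\SSS$-linearly stable when the fourth column is $0$, and strictly $\nu$-linearly stable when the last two columns are $0$.
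\end{thm}

All these results rest on Theorem \ref{horizontal}: on any Sasaki Einstein manifold, a TT eigentensor of $\LL$ with non-positive eigenvalue is horizontal. Its proof uses the known correspondence between eigentensors and homogeneous harmonic tensors on the cone, for which see \cite{KS}. Links between $\LL$ and transverse complex geometry appear in \cite{EST} in dimension five, and in \cite{vC} for the eigenvalue $0$. For $\Sp(1)$-invariant tensors over a smooth quaternionic K\"ahler base, the spectral gap in Theorem \ref{3S} amounts to an estimate of Homma and Semmelmann \cite[Theorem B]{HS26}. That estimate suggested that homogeneity should be unnecessary; the proof given here is different. In the homogeneous cases we follow Koiso's use of Casimir operators \cite{Koi80}.

Theorem \ref{3S} is proved in section \ref{sec3S}, Theorems \ref{Wolf} and \ref{HSS} in section \ref{sechom}, and Theorem \ref{alldim} in section \ref{secdim}. We do not determine the coindex of the remaining homogeneous Sasaki Einstein manifolds with $b_2=0$, which lie over flag manifolds that are neither symmetric nor twistor spaces. Nor do we decide whether the infinitesimal Einstein deformations in Theorem \ref{Wolf}(b) are integrable.

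\section{\bf Small eigenvalues on Sasaki Einstein manifolds}\label{secSE}

Let $(M^{2n+1},g)$, $n\geq2$, be a closed Sasaki Einstein manifold, so that $\Lambda=2n$. Its cone $C=(\rr_+\times M,\,dr^2+r^2g)$ is Ricci-flat and K\"ahler, with complex structure $J$. Put $\eu=r\partial_r$ and $\xi=J\eu$. On $C$ we have $\nabla\eu={\rm Id}$ and $\nabla\xi=J$, so the curvature tensor annihilates $\eu$ and $\xi$. Let $\HH=\xi^\perp\subset TM$ and $\Phi=J|_\HH$. A tensor on $M$ is \emph{horizontal} if all its contractions with $\xi$ vanish.

Tensors may be complex valued. We write $\NN_\mu$ for the complexified $\mu$-eigenspace of $\LL$ on TT-tensors.

\subsection{Harmonic tensors on the cone}
A tensor $T$ on $C$ has \emph{degree} $t\in\cc$ if $\nabla_\eu T=tT$. For example, $r^{t+j}\tau$ has degree $t$ if $\tau$ is a covariant $j$-tensor on $M$. We call a $2$-tensor on $C$ \emph{harmonic} if $\LL T=0$; for $2$-forms this is the usual notion. Since $C$ is Ricci-flat, the divergence of a harmonic tensor is a harmonic $1$-form. Since $J$ is parallel and commutes with the curvature, $\LL$ commutes with applying $J$ in either slot.

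Separation of variables gives the following standard facts (cf. \cite[\S3]{KS}).

\begin{lem}\label{cone}
$($a$)$ If $T$ has degree $t$ and $\nabla^*\nabla T=0$, then
$$t(t+2n)\int_M|T|^2=\int_M|\nabla^{\rm tan}T|^2,$$
where $\nabla^{\rm tan}$ is the covariant derivative of $C$ in the directions tangent to $M=\{r=1\}$.

\noindent $($b$)$ For a $1$-form $y$ on $M$, the form $r^{t+1}y$ is coclosed and harmonic if and only if $\delta y=0$ and $\Delta y=(t+1)(t+2n-1)y$.

\noindent $($c$)$ For a symmetric $2$-tensor $h$ on $M$, the tensor $r^{s+2}h$ is TT and harmonic if and only if $h\in\NN_{s(s+2n)}$.
\end{lem}

We also use Bochner's estimate: $\Delta\geq4n$ on coclosed $1$-forms of $M$, with equality exactly on Killing forms.

Given $\mu\leq0$, we always let $s$ denote the solution of $s(s+2n)=\mu$ for which $s+n$ lies in $[0,n]$ or on the positive imaginary axis.

\begin{thm}\label{horizontal}
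If $\mu\leq0$, then every $h\in\NN_\mu$ is horizontal, and its $\Phi$-invariant and $\Phi$-anti-invariant parts both lie in $\NN_\mu$.
\end{thm}

\begin{proof}
We may take $h$ real. Let $T=r^{s+2}h$, and let $T^\pm=\frac12(T\pm T(J\cdot,J\cdot))$. Both $T^+$ and $T^-$ are harmonic and trace-free. Their divergences are harmonic $1$-forms of degree $t=s-1$. The number $t(t+2n)=(s+n-1)^2-n^2$ is negative or not real, because $n\geq2$. So $\delta T^\pm=0$ by Lemma \ref{cone}(a).

Now let $Y=T(\xi,\cdot)=r^{s+2}y$, where $y=h(\xi,\cdot)$. This form is coclosed, since $T$ is symmetric and divergence-free and $\nabla\xi$ is skew. Furthermore $(\nabla^*\nabla T)(\xi,\cdot)=2(\mathring RT)(\xi,\cdot)=0$. Hence, for an orthonormal frame $\{e_i\}$ of $C$,
$$(\nabla^*\nabla Y)(X)=-2\sum_i(\nabla_{e_i}T)(Je_i,X)=2\sum_i\big(\nabla_{e_i}(T^+-T^-)\big)(e_i,JX)=0 .$$
By Lemma \ref{cone}(b),
$$\Delta y=(s+2)(s+2n)\,y=(4n+\mu+2s)\,y .$$
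If $\mu<0$, the coefficient is less than $4n$ or not real, and so $y=0$.

If $\mu=0$, then $s=0$ and $y$ is a Killing form. Thus $Y$, regarded as a vector field, is Killing on $C$. The symmetric part of $\nabla(JY)$ is $\frac12(J\circ\nabla Y+\nabla Y\circ J)$. It commutes with $J$ and is therefore orthogonal to $T^-$. It follows that the $1$-form $T^-(JY,\cdot)$ is coclosed. This form has degree $1$, so its flux through $\{r=\rho\}$ is $\rho^{2n+2}$ times its flux through $M$, and the latter must vanish. But $T(\eu,\cdot)=0$ gives
$$T^-(JY,\eu)=T^-(Y,\xi)=\tfrac12T(Y,\xi)=\tfrac12|Y|^2 .$$
Hence $y=0$ in this case too.

So $T$ annihilates both $\eu$ and $\xi$, and the same holds for $T^\pm$. Lemma \ref{cone}(c) applied to $T^\pm$ gives the last assertion.
\end{proof}

The conformal directions are controlled by the next result, which is known \cite{CoH13,HeS17}. We include a proof along the same lines.

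\begin{prop}\label{functions}
The eigenspaces of the Laplacian of $M$ with eigenvalue in $(0,4n+4)$ are spanned by the restrictions of the holomorphic functions on $C$ of degree $t\in(0,2)$ and their conjugates. The eigenvalue corresponding to degree $t$ is $t(t+2n)$.
\end{prop}

\begin{proof}
Let $\Delta f=t(t+2n)f$ with $0<t<2$. We may assume $\xi f=iqf$ with $q$ real. The function $u=r^tf$ is harmonic. The $1$-form $t\,du\circ J-iq\,du$ is harmonic and coclosed, has degree $t-1$, and annihilates $\eu$. Since $t(t+2n-2)<4n$, it vanishes by Lemma \ref{cone}(b). Hence $q=\pm t$, and $u$ is holomorphic or anti-holomorphic. The converse holds because holomorphic functions are harmonic.
\end{proof}

\subsection{The operator $\LL$ on horizontal tensors}
We treat two situations at once. In the first, $\ell=1$ and $\xi_1=\xi$. In the second, $M$ is $3$-Sasakian, $\ell=3$, and $\xi_a=J_a\eu$ for $a=1,2,3$. In this subsection $\HH$ is the orthogonal complement of all the $\xi_a$, the word horizontal refers to this $\HH$, and $\Phi_a=J_a|_\HH$.

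Let $D$ be the connection on $\HH$, along $\HH$, obtained by projecting $\nabla$. Let $R^T$ be the curvature of the local leaf spaces. On horizontal trace-free symmetric $2$-tensors define
\begin{equation}\label{P}
Ph=D^*Dh-2\mathring R^Th-\sum_a\nabla_{\xi_a}\nabla_{\xi_a}h+2\ell\,h+6\sum_ah(\Phi_a\cdot,\Phi_a\cdot).
\end{equation}
For basic tensors and $\ell=1$, the first part of the following lemma is contained in \cite{Wan17,SWW}.

\begin{lem}\label{compress}
For horizontal trace-free $h$ we have $\langle\LL h,h\rangle_{L^2}=\langle Ph,h\rangle_{L^2}$, and $\delta h$ equals the divergence of $h$ with respect to $D$. For $\mu\leq0$, the space $\NN_\mu$ consists exactly of the horizontal TT-tensors with $Ph=\mu h$.
\end{lem}

\begin{proof}
Let $X,Y$ be horizontal. Then $(\nabla_Xh)(\xi_a,Y)=-h(\Phi_aX,Y)$ and $(\nabla_Xh)(\xi_a,\xi_b)=0$, while $\nabla_{\xi_a}h$ is horizontal. This gives the claim about $\delta h$, as well as
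$$|\nabla h|^2=|Dh|^2+2\ell|h|^2+\sum_a|\nabla_{\xi_a}h|^2 .$$
By O'Neill's formula, horizontal sectional curvatures satisfy $K(X,Y)=K^T(X,Y)-3\sum_ag(\Phi_aX,Y)^2$. For real $h$ with eigenvalues $h_i$ we have $\langle\mathring Rh,h\rangle=\sum_{i\neq j}K_{ij}h_ih_j$. Hence
$$\langle\mathring Rh,h\rangle=\langle\mathring R^Th,h\rangle-3\sum_a\langle h(\Phi_a\cdot,\Phi_a\cdot),h\rangle .$$
So $P$ is $\LL$ followed by orthogonal projection onto the horizontal trace-free tensors.

Let $\NN'_\mu$ be the space of horizontal TT-tensors with $Ph=\mu h$. For $\mu\leq0$, Theorem \ref{horizontal} gives $\NN_\mu\subset\NN'_\mu$. The form $\langle\LL h,h\rangle_{L^2}$ is non-positive on $\bigoplus_{\mu\leq0}\NN'_\mu$. By the min-max principle, this space has dimension at most that of $\bigoplus_{\mu\leq0}\NN_\mu$. Hence all the inclusions are equalities.
\end{proof}

\subsection{The anti-invariant part}\label{antiherm}
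Let $\ell=1$. We say that a horizontal tensor has \emph{weight} $\lambda$ if $L_\xi$ acts on it by $i\lambda$. Locally, such a tensor is a tensor on the K\"ahler Einstein leaf space with values in a Hermitian line bundle whose curvature is $2\lambda$ times the K\"ahler form. The usual local identities of K\"ahler geometry therefore apply to the operators $\partial,\db$ defined by $D$, and to $\square'=\partial\partial^*+\partial^*\partial$ and $\square''=\db\db^*+\db^*\db$. In particular, the Akizuki-Nakano identity reads
\begin{equation}\label{AN}
\square''-\square'=2\lambda(a+b-n)\qquad\text{on horizontal $(a,b)$-forms of weight $\lambda$.}
\end{equation}

Let ${\bf H}_\lambda$ be the kernel of $\square''$ on $\HH^{1,0}$-valued $(0,1)$-forms of weight $\lambda$. The metric identifies $S^2\HH^{1,0}$ with a subbundle of the bundle of such forms. The anti-invariant symmetric tensors are the sections of $S^2\HH^{1,0}\oplus S^2\HH^{0,1}$.

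\begin{prop}\label{gap}
$($a$)$ Let $\mu\leq0$, and let $0\neq h\in\NN_\mu$ be a section of $S^2\HH^{1,0}$ of weight $\lambda$. Then either $h\in{\bf H}_\lambda$ and $\mu=\lambda(\lambda+2n)$, or $\mu\geq(\lambda+2)(\lambda+2+2n)$.

\noindent $($b$)$ If $-n-1<\lambda<0$, then ${\bf H}_\lambda$ consists of sections of $S^2\HH^{1,0}$ and is contained in $\NN_{\lambda(\lambda+2n)}$.
\end{prop}

\begin{proof}
On a K\"ahler Einstein manifold, $\nabla^*\nabla-2\mathring R=2\square''$ on sections of $S^2T^{1,0}$ \cite[12.93$'$]{Bes87}. In the Bochner-Kodaira formula for $(0,1)$-forms, our line bundle contributes the additional term $(4-2n)\lambda$ to $2\square''-D^*D$. Also $\nabla_\xi=L_\xi+2i$ on $S^2\HH^{1,0}$. So on sections of $S^2\HH^{1,0}$ of weight $\lambda$, formula \eqref{P} becomes
\begin{equation}\label{Pbox}
P=2\square''+(2n-4)\lambda+(\lambda+2)^2-4=2\square''+\lambda(\lambda+2n).
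\end{equation}
For such sections, $\delta h=0$ is equivalent to $\db^*h=0$.

On the cone over the universal cover of $M$ there is a parallel holomorphic volume form. Its contraction with $\eu$ gives a $D$-parallel horizontal $(n,0)$-form of weight $n+1$. Contraction with this form identifies $\HH^{1,0}$-valued $(0,b)$-forms of weight $\lambda$ with $(n-1,b)$-forms of weight $\lambda+n+1$, and it commutes with $\square''$.

(a) By Lemma \ref{compress} and \eqref{Pbox}, $h$ is an eigenform of $\square''$ with $\db^*h=0$. If $\db h=0$, we are in the first case. Otherwise $\db h$ is an eigenform with the same eigenvalue, and it corresponds to an $(n-1,2)$-form. By \eqref{AN} the eigenvalue is at least $2(\lambda+n+1)$. Hence
$$\mu\geq\lambda(\lambda+2n)+4(\lambda+n+1)=(\lambda+2)(\lambda+2+2n).$$

(b) Let $\varphi$ be the $(n-1,1)$-form corresponding to an element of ${\bf H}_\lambda$. By \eqref{AN}, $\square'\varphi=\square''\varphi=0$. By the K\"ahler identities, the contraction of $\varphi$ with the K\"ahler form is annihilated by $\partial$, $\db$ and their adjoints. It is an $(n-2,0)$-form of non-zero weight, so it vanishes by \eqref{AN}. This says that our element of ${\bf H}_\lambda$ is symmetric. It is then a horizontal TT-tensor, and we conclude by \eqref{Pbox} and Lemma \ref{compress}.
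\end{proof}

\section{\bf The coindex of $3$-Sasakian manifolds}\label{sec3S}

In this section we prove Theorem \ref{3S}. Here $n=2m+1$, and $C$ is hyperk\"ahler with $J_1J_2=J_3$. We first reduce the problem to $2$-forms.

For $\mu\leq0$, let $\AAA_\mu$ be the space of $2$-forms $\alpha$ on $M$ such that $r^{s+2}\alpha$ is harmonic, coclosed, and invariant under $J_1,J_2,J_3$. Such a form annihilates $\xi_1,\xi_2,\xi_3$, because $r^{s+2}\alpha$ annihilates $\eu$. The group $\Sp(1)$ acts on $\AAA_\mu$.

\begin{lem}\label{twoforms}
For $\mu\leq0$, the map $(\alpha_1,\alpha_2,\alpha_3)\mapsto\sum_a\alpha_a(\Phi_a\cdot,\cdot)$ is an isomorphism $\AAA_\mu^{\oplus3}\to\NN_\mu$. Moreover, $\AAA_{-8m}$ is the space of harmonic $2$-forms of $M$.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{flat}
\mathring R\sigma=0\quad\text{for every $2$-form $\sigma$ on $C$ which is anti-invariant under some $J_a$.}
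\end{equation}
Indeed, by the Bianchi identity $\mathring R\sigma$ is a multiple of the curvature operator applied to $\sigma$, and the curvature is of type $(1,1)$ for $J_a$.

Let $h\in\NN_\mu$, and apply Theorem \ref{horizontal} to each of the three Sasaki structures. It shows that $h$ annihilates all the $\xi_a$, and that $h=h_0+h_1+h_2+h_3$ with each summand in $\NN_\mu$. Here $h_0$ is invariant under all the $\Phi_a$, while $h_a$ is invariant under $\Phi_a$ and anti-invariant under the other two.

Let $T_0=r^{s+2}h_0$. The harmonic $2$-form $T_0(J_2\cdot,\cdot)$ is $J_1$-anti-invariant, so $\nabla^*\nabla T_0=0$ by \eqref{flat}. If $T_0\neq0$, Lemma \ref{cone}(a) forces $\mu=s=0$ and $\nabla T_0=0$. Differentiating $T_0(\eu,\cdot)=0$ then gives $T_0=0$. So $h_0=0$.

For $a\geq1$ we can write $h_a=\alpha_a(\Phi_a\cdot,\cdot)$, where $\alpha_a$ is a $2$-form invariant under all the $\Phi_b$. For any such form $\alpha$, the tensor $r^{s+2}\alpha(J_a\cdot,\cdot)$ is symmetric and trace-free. It is harmonic and divergence-free if and only if $r^{s+2}\alpha$ is. With Lemma \ref{cone}(c), this proves the first assertion.

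For $\mu=-8m=4-4n$ we have $s=-2$. A $2$-form on $M$ is harmonic if and only if its pull-back to $C$ is coclosed and harmonic. In that case the $J_a$-anti-invariant part of the pull-back is harmonic of degree $-2$. It vanishes by \eqref{flat} and Lemma \ref{cone}(a). This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3S}]
Let $\mu<0$. We use \S\ref{antiherm} for the Sasaki structure $\xi_1$. By Lemma \ref{twoforms}, the map
$$\alpha\mapsto h_\alpha=\alpha\big((\Phi_2-i\Phi_3)\cdot,\cdot\big)$$
is an isomorphism from $\AAA_\mu$ onto the space of sections of $S^2\HH^{1,0}$ in $\NN_\mu$.

Suppose that $L_{\xi_1}\alpha=ik\alpha$. As $\alpha$ is $\Phi_1$-invariant, $\nabla_{\xi_1}\alpha=ik\alpha$. As $J_2$ and $J_3$ are parallel, $\nabla_{\xi_1}h_\alpha=ikh_\alpha$. So $h_\alpha$ has weight $k-2$.

Now let $\alpha$ be a highest weight vector of an irreducible $\Sp(1)$-submodule of $\AAA_\mu$. Then $k$ is a non-negative integer. The second alternative in Proposition \ref{gap}(a) would give $\mu\geq k(k+2n)\geq0$. Therefore
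$$h_\alpha\in{\bf H}_{k-2},\qquad\mu=(k-2)(k-2+2n).$$
Since $\mu<0$, either $k=0$ and $\mu=-8m$, or $k=1$ and $\mu=-(4m+1)$.

The multiplicity of $-8m$ is $3b_2(M)$, by Lemma \ref{twoforms}. The module $\AAA_{-(4m+1)}$ is a sum of copies of $\cc^2$. By the above and Proposition \ref{gap}(b), its space of highest weight vectors is isomorphic to ${\bf H}_{-1}$. So $-(4m+1)$ has multiplicity $6\dim_\cc{\bf H}_{-1}$. If $-1\in\Sp(1)$ acts trivially on $M$, all weights are even and ${\bf H}_{-1}=0$.

Finally, the flow of $\xi_1$ is $2\pi$-periodic, so homogeneous holomorphic functions on $C$ have integer degree. Degree $1$ would give the eigenvalue $2n+1=\dim M$, and $M$ would be the round sphere by Obata's theorem. Proposition \ref{functions} now gives $\lambda_1\geq4n+4>2\Lambda$.
\end{proof}

\begin{example}
Grove, Wilking and Ziller \cite{GWZ08} showed that the $\SO(3)$ Konishi bundles $H_j$ over Hitchin's self-dual Einstein orbifolds are smooth $3$-Sasakian $7$-manifolds. They also showed that the universal cover of $H_{2k-1}$ is $2$-connected with $\pi_3=\zz_k$. So $b_2(H_{2k-1})=0$. By Theorem \ref{3S}, the $H_{2k-1}$ with $k\geq2$ are $\nu$-linearly stable $7$-manifolds of non-constant curvature, and they realize infinitely many homotopy types.
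\end{example}

\section{\bf Homogeneous bundles over symmetric spaces}\label{sechom}

\subsection{Casimir operators}
Let $M=G/H\to B=G/K$ be either a Sasaki Einstein circle bundle over a Hermitian symmetric space ($\ell=1$), or a $3$-Sasakian bundle over a Wolf space ($\ell=3$). We take $G$ compact, simple and simply connected.

Let $Q$ be the negative of the Killing form. Write $\mathfrak g=\mathfrak k\oplus\m$ and $\mathfrak k=\mathfrak h\oplus{\rm span}(Z_1,\dots,Z_\ell)$, orthogonally, with $\ad Z_a=\Phi_a$ on $\m$. The base has Einstein constant $\Lambda_B=2n+2\ell$, and $g=Q/(2\Lambda_B)$ on $\m$. Put $\kappa=\Lambda_B/Q(Z_a,Z_a)$. Then
$$\ell=1:\quad Q(Z_1,Z_1)=2n,\ \ \kappa=\tfrac{n+1}{n};\qquad\quad\ell=3:\quad Q(Z_a,Z_a)=\Lambda_B=4m+8,\ \ \kappa=1 .$$
For $X,Y\in\m$ we have $2g(\Phi_aX,Y)=-g(\xi_a,[X,Y])$, which shows that $\xi_a=-\kappa Z_a$.

Horizontal symmetric $2$-tensors are the $H$-equivariant maps $G\to S^2\m_\cc$. By the Peter-Weyl theorem they are spanned by the maps $x\mapsto A(x^{-1}v)$. Here $V$ is an irreducible representation of $G$, $v\in V$, and $A\in\Hom_H(V,S^2\m_\cc)$. Let $c=c_V$ be the Casimir constant of $V$ with respect to $Q$; it equals $1$ for the adjoint representation.

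The connection $D$ is differentiation along $\m$. So $D^*D$ is $2\Lambda_B$ times the difference of the Casimir operators of $\mathfrak g$ and $\mathfrak k$ on $V$. Also, $2\Lambda_B-2\mathring R^T$ is $2\Lambda_B$ times the Casimir operator of $\mathfrak k$ on $S^2\m_\cc$ \cite{Koi80}. The contributions of $\mathfrak h$ cancel, since $A$ is $H$-equivariant. Using $\nabla_{\xi_a}=L_{\xi_a}+\Phi_a$ on $\HH$, we find that the terms of \eqref{P} act on $A$ as follows:
\begin{equation}\label{casimir}
\begin{aligned}
D^*D-2\mathring R^T&:\ A\mapsto2\Lambda_B(c-1)A+2\kappa\sum_a\big(AZ_a^2-Z_a^2A\big),\\
\nabla_{\xi_a}&:\ A\mapsto\kappa AZ_a+(1-\kappa)Z_aA .
\end{aligned}
\end{equation}
The divergence corresponds to
\begin{equation}\label{div}
A\mapsto\sum_i\iota_{X_i}\circ A\circ X_i\in\Hom_H(V,\m_\cc),
\end{equation}
where $\{X_i\}$ is an orthonormal basis of $\m$.

When $\ell=1$, write $Z=Z_1$, and let $V_w$ be the subspace of $V$ on which $Z=iw$. The \emph{level} of $V$ is the value of its highest weight on the coroot of the highest root.

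\begin{lem}\label{bounds}
$($a$)$ If $\ell=1$ and $V_w\neq0$, then $c\geq\frac{w^2}{2n}+\frac{|w|}{2}$.

\noindent $($b$)$ If $V$ has level $k$, and the Wolf space of $G$ has dimension $4m$, then $c\geq\frac{k(k+2m+2)}{4m+8}$. In particular, $c<1$ implies $k\leq1$.
\end{lem}

\begin{proof}
If $\gamma$ is the highest weight, then $c=|\gamma|^2+\sum_{\alpha>0}\langle\gamma,\alpha\rangle$, and all the terms are non-negative. For $Y$ in the real Cartan subalgebra, the definition of the Killing form gives $\gamma(Y)=2\sum_{\alpha>0}\alpha(Y)\langle\gamma,\alpha\rangle$. Also $|\gamma|^2\geq\gamma(Y)^2/|Y|^2$.

For (a), take $Y=\pm iZ$ and order the roots so that $Y$ is dominant, with the sign chosen to give $\gamma(Y)\geq|w|$. Then $|Y|^2=2n$, and $\alpha(Y)\in\{0,1\}$ for $\alpha>0$. The inequality follows.

For (b), let $Y$ be the coroot of the highest root $\beta$. Then $|Y|^2=4m+8$, $\beta(Y)=2$, and $\alpha(Y)\in\{0,1\}$ for the other positive roots. So $\sum_{\alpha>0}\langle\gamma,\alpha\rangle\geq\frac k2-\langle\gamma,\beta\rangle=\frac k2-\frac{2k}{4m+8}$, and the inequality follows.
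\end{proof}

The representations of level one are the fundamental representations of $\SU(N)$ and $\Sp(k)$, the vector and (half-)spin representations of $\Spin(N)$, and the representations of dimensions $7$, $26$, $27$ and $56$ of ${\rm G}_2$, ${\rm F}_4$, ${\rm E}_6$ and ${\rm E}_7$.

\subsection{Proof of Theorem \ref{Wolf}}
The list of spaces is that of \cite{BGM94}, and in each case $K/H=\SO(3)$. We have $b_2=1$ in case (a). In the other cases $H$ is semisimple, so $b_2=0$. Theorem \ref{3S} gives the coindex and $\lambda_1>2\Lambda$. It remains to find $\NN_0$.

Write $\m_\cc=E\otimes\cc^2$, where $H$ acts on $E$ and $\Sp(1)$ acts on $\cc^2$. By Lemma \ref{twoforms} we need only consider $A$ with values in $S^2E\otimes S^2\cc^2$. On this space $\sum_aZ_a^2=-8$, and the last two terms of \eqref{P} cancel. Suppose that $A$ is supported on the part of $V$ of $\Sp(1)$-type $S^k\cc^2$. Then by \eqref{casimir}, $P$ acts on $A$ by
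$$\mu=8(m+2)\,c-8m-k(k+2).$$
The integer $k$ is even, since $-1\in\Sp(1)$ lies in $H$ and acts trivially on $S^2\m_\cc$. It is at most the level of $V$. If $k\geq2$, Lemma \ref{bounds}(b) gives $\mu\geq k^2+(4m+2)k-8m>0$. So $\mu=0$ requires $k=0$ and $c=m/(m+2)$, and then $V$ has level one.

The centre of $G$ lies in $K$ and maps trivially to $K/H=\SO(3)$. So it lies in $H$, and must act trivially on $V$. Since $G\neq\Sp(m+1)$, the remaining possibilities are:
\begin{itemize}
\item $V=\cc^N$ for $\SO(N)$ with $N$ odd, where $c=\frac{N-1}{2(N-2)}$ and $m=N-4$;
\item $V=\cc^{26}$ for ${\rm F}_4$, where $c=\frac23$ and $m=7$;
\item $V=\cc^7$ for ${\rm G}_2$, where $c=\frac12$ and $m=2$.
\end{itemize}
The equation $c=m/(m+2)$ holds exactly for $\SO(7)$ and ${\rm G}_2$.

For $\SO(7)$, $E=\cc^3\otimes\cc^2$, and the $\Sp(1)$-invariant part of $V$ is $\cc^3\cong\Lambda^2\cc^3$. For ${\rm G}_2$, $E=S^3\cc^2$, and the invariant part is $S^2\cc^2$. In both cases this part occurs once in $S^2E$, and $E$ does not occur in $V$. So the divergence \eqref{div} vanishes. By Lemma \ref{compress}, $\dim\NN_0=7\cdot3=21$. \qed

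\begin{rmk}
In both cases $V$ gives sections of $S^2E$ on the base with eigenvalue $8m$, which is the lower bound in \cite[Theorem B]{HS26}. A remark in that paper lists only ${\rm G}_2/\SO(4)$ as an equality case among Wolf spaces. The computation above shows that $\SO(7)/(\SO(3)\times\SO(4))$ is a second one.
\end{rmk}

\subsection{Proof of Theorem \ref{HSS}: TT-tensors}\label{TT}
Now $\ell=1$ and $\m_\cc=\m^+\oplus\m^-$, with $Z=\pm i$ on $\m^\pm$. The trace-free part of $S^2\m_\cc$ is $W_2\oplus W_0\oplus W_{-2}$, where $W_{\pm2}=S^2\m^\pm$ and $W_0=(\m^+\otimes\m^-)\ominus\cc$.

By Theorem \ref{horizontal}, and invariance under $G$ and the Reeb flow, each $\NN_\mu$ with $\mu\leq0$ is spanned by tensors with $A\in\Hom_H(V_w,W_p)$ for single values of $w$ and $p$. The case $p=-2$ is conjugate to the case $p=2$. By \eqref{P} and \eqref{casimir}, $P$ acts on such an $A$ by
\begin{equation}\label{mu}
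\mu=4(n+1)(c-1)-2\kappa(w^2-p^2)+\big(\kappa w+(1-\kappa)p\big)^2+\begin{cases}8,&p=0,\\-4,&p=2.\end{cases}
\end{equation}
With $\theta=\kappa(2-\kappa)=1-n^{-2}$ and $u=2-w$, this reads
\begin{equation}\label{mu2}
\mu=\begin{cases}4(n+1)(c-1)+8-\theta w^2,&p=0,\\ 4(n+1)(c-1)+4\kappa u-\theta u^2,&p=2.\end{cases}
\end{equation}
For $p=2$ the tensor has weight $-\kappa u$.

\begin{lem}\label{small}
If $A\neq0$ and $\mu\leq0$, then $c<1$.
\end{lem}

\begin{proof}
Suppose that $c\geq1$. If $|w|<2$, then $\theta w^2<8$ and $0<u<4<4\kappa/\theta$, so $\mu>0$ by \eqref{mu2}. If $|w|\geq2$, Lemma \ref{bounds}(a) gives $4(n+1)(c-1)\geq2\kappa w^2$. Then \eqref{mu} gives $\mu\geq8$ for $p=0$, and $\mu\geq8\kappa-4>0$ for $p=2$.
\end{proof}

So $V$ is trivial or of level one. The divergence condition is settled by the next lemma.

\begin{lem}\label{divfree}
Let $0\neq A\in\Hom_H(V_w,W_2)$.

\noindent $($a$)$ If $V_{w-1}=0$, then the divergence of $A$ vanishes.

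\noindent $($b$)$ Suppose that $V_{w-2}=\cc v_0$ is the lowest eigenspace of $-iZ$, and that $V_w$ is irreducible under $H$ and occurs once in $W_2$. Then the divergence of $A$ does not vanish.
\end{lem}

\begin{proof}
Let $\{e_a\}$ be a unitary basis of $\m^+$. By \eqref{div}, the divergence is the map $A':V_{w-1}\to\m^+$ given by $A'v=\sum_a\iota_{\bar e_a}A(e_av)$. This proves (a).

In case (b), the map $\pi:S^2\m^+\to V_w$, $XY\mapsto XYv_0$, is onto. By Schur's lemma $A$ is a non-zero multiple of $\pi^*$. So $\sum_b\langle A'(e_bv_0),e_b\rangle$ is a non-zero multiple of $\sum_{a,b}|e_ae_bv_0|^2>0$.
\end{proof}

We call $V_w$ \emph{gauge} if it satisfies (b). By Lemma \ref{compress}, it remains to list the non-gauge $H$-constituents of $V$ that occur in $W_0$ or $W_2$. Each occurrence with $\mu<0$ and vanishing divergence contributes $\dim V$ to the coindex if $p=0$, and $2\dim V$ if $p=2$. Subscripts below denote the value of $w$.

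\medskip
\noindent{\bf I. Quadrics.} Here $G=\Spin(n+2)$ and $H=\Spin(n)$, with $n\geq3$. We have $W_2=\cc\oplus S^2_0\cc^n$ and $W_0=\Lambda^2\cc^n\oplus S^2_0\cc^n$. Spin representations do not occur in these.

The trivial representation occurs once in $W_2$, with $u=2$ and
$$\mu=-4(n+1)(n^2-n-1)/n^2<0 .$$
For $V=\cc^{n+2}=\cc_{-1}\oplus\cc^n_0\oplus\cc_1$ we have $c=\frac{n+1}{2n}$. The line $\cc_1$ is gauge. The line $\cc_{-1}$ occurs once in $W_2$, with $u=3$ and
$$\mu=(n+1)(9+5n-2n^2)/n^2 .$$
This is positive for $n=3$ and negative for $n\geq4$. Both of these contributions are divergence-free by Lemma \ref{divfree}(a). Finally, $\cc^n$ occurs only for $n=3$, in $W_0$, with $\mu=\frac83$. So the coindex is $2$ for $n=3$, and $2+2(n+2)$ for $n\geq4$.

\medskip
\noindent{\bf II. Grassmannians.} Here $G=\SU(N)$ and $H=\SU(a)\times\SU(b)$, with $N=a+b$, $2\leq a\leq b$ and $b\geq3$. Write $\cc^N=U_{-b/N}\oplus U'_{a/N}$, where $\dim U=a$ and $\dim U'=b$, so that $\m^+=U^*\otimes U'$. The constituents of $V=\Lambda^j\cc^N$ are the $\Lambda^iU\otimes\Lambda^{j-i}U'$.

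Every constituent of $W_0$ involves an adjoint representation, so none of them is of this form. In $W_2=(S^2U^*\otimes S^2U')\oplus(\Lambda^2U^*\otimes\Lambda^2U')$ only the second summand is of this form. It requires $j-i=2$, and either $i=a-2$ or $i=a=2$.

The first possibility gives a gauge constituent of $\Lambda^a\cc^N$. The second gives the lowest eigenspace of $V=\Lambda^4\cc^{b+2}$, so the divergence vanishes. In this case
$$c=\frac{2(b-2)(b+3)}{(b+2)^2},\qquad u=\frac{4b}{b+2},\qquad\mu=\frac{4(2b+1)(b^2-2b-11)}{(b+2)^2}.$$
Thus $\mu<0$ for $b=3,4$, which gives coindex $10$ and $30$, and $\mu>0$ for $b\geq5$.

\medskip
\noindent{\bf III. $\Sp(k)/\U(k)$, $k\geq3$.} Here $H=\SU(k)$ and $\m^+=S^2U$, where $U=\cc^k$. Let $\omega_i$ be the fundamental weights of $H$. The highest weights of $W_2$ are $4\omega_1$ and $2\omega_2$. Those of $W_0$ are $\omega_1+\omega_{k-1}$ and $2\omega_1+2\omega_{k-1}$.

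For $V=\Lambda^j_0\cc^{2k}$ we have $c=\frac{j(2k+2-j)}{4(k+1)}$. This is less than $1$ only if $j\leq2$ or $j=k=3$. The cases $j=0,1$ contribute nothing. For $j=k=3$ we have $V=\cc\oplus S^2U\oplus S^2U^*\oplus\cc$, and the only match is the gauge constituent $S^2U^*$.

For $j=2$ we have $V=\Lambda^2U^*\oplus\mathfrak{sl}(U)\oplus\Lambda^2U$. The only match is $\mathfrak{sl}(U)\subset W_0$, with $w=0$. Its divergence vanishes because $\m^\pm$ do not occur in $V$. We obtain
$$\mu=8-2k-\tfrac{4}{k+1},$$
which equals $1$ for $k=3$ and is negative for $k\geq4$. In the latter case the coindex is $\dim V=(k-1)(2k+1)$.

\medskip
\noindent{\bf IV. $\SO(2k)/\U(k)$, $k\geq5$.} Here $H=\SU(k)$ and $\m^+=\Lambda^2U$. The vector representation is $U^*_{-1/2}\oplus U_{1/2}$, and the half-spin representations are $\Lambda^{\rm even}U$ and $\Lambda^{\rm odd}U$. So all the constituents of $V$ are exterior powers of $U$.

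The highest weights of $W_0$ are $\omega_1+\omega_{k-1}$ and $\omega_2+\omega_{k-2}$. Those of $W_2$ are $2\omega_2$ and $\omega_4$. So only $\Lambda^4U\subset W_2$ can match. In $\Lambda^{\rm even}U$ it is gauge. It occurs in the vector representation only for $k=5$, as the lowest eigenspace. Then $c=\frac9{16}$, $u=\frac52$ and $\mu=-\frac{231}{16}$, which gives coindex $20$.

\medskip
\noindent{\bf V. The exceptional spaces.} We denote representations by their dimensions.

For ${\rm E}_6$ we have $\m^+={\bf16}$, $W_2={\bf10}\oplus{\bf126}$ and $W_0={\bf45}\oplus{\bf210}$. In $V={\bf1}_{-4/3}\oplus{\bf16}_{-1/3}\oplus{\bf10}_{2/3}$, the constituent ${\bf10}$ is gauge. In $V^*$ it is the lowest eigenspace, with $c=\frac{13}{18}$, $u=\frac83$ and $\mu=-\frac{527}{36}$. So the coindex is $54$.

For ${\rm E}_7$ we have $\m^+={\bf27}$, $W_2=\overline{\bf27}\oplus{\bf351}$ and $W_0={\bf78}\oplus{\bf650}$. In ${\bf56}={\bf1}\oplus{\bf27}\oplus\overline{\bf27}\oplus{\bf1}$, the only match is the gauge constituent $\overline{\bf27}$. So the coindex is $0$.

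\medskip
The value $\mu=0$ has not occurred, so the nullity is always $0$.

\subsection{Proof of Theorem \ref{HSS}: conformal directions}\label{conf}
Let $\mathcal O(1)$ be the ample generator of the Picard group of $B$. Then $C$ is the complement of the zero section in $\mathcal O(-1)$. The holomorphic volume form has weight $I$ for the standard circle action and weight $n+1$ for $\xi$. So the homogeneous holomorphic functions on $C$ are the sections of $\mathcal O(j)$, and they have degree $jq$, where $q=(n+1)/I>1$.

By Proposition \ref{functions}, the only possible eigenvalue in $(0,4n]$ is $q(q+2n)$. By the Borel-Weil theorem its multiplicity $2\dim H^0(B,\mathcal O(1))$ equals $2(n+2)$, $2\binom{a+b}{a}$, $2^k$, $54$ and $112$ in cases I, II, IV, ${\rm E}_6$ and ${\rm E}_7$ respectively.

The inequality $q(q+2n)<4n$ is equivalent to $q^2<2n(2-q)$. It holds for the quadrics, for the Grassmannians with $a=2$ or $a=b=3$, for $k=5,6,7$ in case IV, and for ${\rm E}_6$ and ${\rm E}_7$. In all the remaining cases $q\geq2$, with two exceptions:
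$$\Sp(3)/\SU(3):\ \ q^2=\tfrac{49}{16}>3=2n(2-q);\qquad(a,b)=(3,4):\ \ q^2=\tfrac{169}{49}>\tfrac{24}{7}=2n(2-q).$$
This gives the last column of the table and completes the proof of Theorem \ref{HSS}. \qed

\section{\bf Stable examples in all admissible dimensions}\label{secdim}

In this section we prove Theorem \ref{alldim}. The simply connected examples come from Theorems \ref{Wolf} and \ref{HSS}. They are ${\rm G}_2/\SU(2)$ in dimension $11$ and $\Sp(3)/\SU(3)$ in dimension $13$, together with the spaces $\SO(m+4)/(\SO(m)\times\Sp(1))$ in dimensions $4m+3\geq15$ and $\SU(b+2)/(\SU(2)\times\SU(b))$ in dimensions $4b+1\geq21$.

To reach every dimension we take finite quotients $M/\Gamma$. The eigentensors and eigenfunctions of $M/\Gamma$ are the $\Gamma$-invariant ones on $M$. If $M$ is Sasaki Einstein and $\Gamma$ preserves $J$ and the holomorphic volume form $\Omega$, then the cone over $M/\Gamma$ has holonomy in $\SU(n+1)$. In that case $M/\Gamma$ carries real Killing spinors \cite{Ba93}.

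\medskip
\noindent{\bf I. Odd dimensions $2n+1\geq7$.} Let $M=\SO(n+2)/\SO(n)$. Its cone is $\{z\in\cc^{n+2}\setminus\{0\}:\sum z_j^2=0\}$, and the Reeb flow is $z\mapsto e^{i\kappa t}z$. A unit scalar $\zeta$ acts on $\Omega$ by $\zeta^n$. So the group $\Gamma=\zz_n$ of $n$-th roots of unity acts freely and preserves $\Omega$.

By \S\ref{TT}, $\zeta$ acts on the non-positive eigenspaces of $\LL$ through the characters $\zeta^{\pm2}$ and, if $n\geq4$, $\zeta^{\pm3}$. None of these is trivial on $\Gamma$. Non-constant $\Gamma$-invariant homogeneous holomorphic functions have degree at least $n\kappa=n+1>2$. So $\lambda_1\geq4n+4$ on $M/\Gamma$, by Proposition \ref{functions}. Hence $M/\Gamma$ is strictly $\nu$-linearly stable.

\medskip
\noindent{\bf II. Dimension five.} Let $M=\SO(4)/\SO(2)$, with cone as above for $n=2$. Formulas \eqref{mu} and \eqref{mu2} and Lemmas \ref{bounds}(a) and \ref{small} do not use the simplicity of $G$, so they remain valid. The representations of $\SO(4)$ with $c<1$ are $\cc$ and $\cc^4$. For $\cc^4$ we have $c=\frac34$ and $|w|\leq1$, and \eqref{mu2} is positive for $p=0$ and for $p=2$.

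So the non-positive eigenspaces are spanned by three $\SO(4)$-invariant tensors. One is $\Lambda^2\cc^2\subset W_0$, with $\mu=-4$. The other two are the invariant quadratic form in $W_2$, with $u=2$ and $\mu=-3$, and its conjugate.

Let $\gamma={\rm diag}(i,i,i,-i)=i\tau$, where $\tau={\rm diag}(1,1,1,-1)\in{\rm O}(4)$. Neither $\gamma$ nor $\gamma^2=-1$ has the eigenvalue $1$, so $\gamma$ generates a free isometric action of $\zz_4$. Both $\tau$ and the scalar $i$ change the sign of $\Omega$, so $\gamma$ preserves $\Omega$.

The reflection $\tau$ fixes a base point and acts on $\m^+=\cc^2$ as a reflection. So it changes the sign of the first tensor and fixes the other two. The scalar $i$ does the opposite. Thus $\gamma$ acts by $-1$ on all three. The smallest positive degree of a holomorphic function is $\frac32$, and this gives $\lambda_1=\frac{33}{4}>8$ already on $M$. Hence $M/\zz_4$ is strictly $\nu$-linearly stable.

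\medskip
\noindent{\bf III. Dimension six.} Let $M=\SU(3)/T^2$ with the metric induced by $Q$. It is strict nearly K\"ahler, with $\Lambda=\frac5{12}$ and $(1,0)$-space spanned by the matrix units $E_{12},E_{23},E_{31}$. Right multiplication by the cyclic permutation matrix generates a free action of $\zz_3$ which preserves the metric and the almost complex structure. So $M/\zz_3$ is strict nearly K\"ahler, and it carries a real Killing spinor \cite{Gr90}.

By Schwahn \cite[Theorem 1.1 and the discussion following it]{Sch22}, $M$ has coindex $2$ and its destabilizing directions are $\SU(3)$-invariant. They are therefore the trace-free combinations of the restrictions of $Q$ to the three real root spaces. The group $\zz_3$ permutes these spaces cyclically, so it fixes no non-zero destabilizing direction.

The positive eigenvalues of the Laplacian of $M$ are the Casimir constants of the non-trivial irreducible representations with a zero weight. These have level at least $2$, so $\lambda_1\geq1>2\Lambda$ by Lemma \ref{bounds}(b). Hence $M/\zz_3$ is $\nu$-linearly stable.

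\medskip
None of the universal covers in I--III is a round sphere, so none of these quotients has constant curvature. This completes the proof of Theorem \ref{alldim}. \qed

\end{document}
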